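# A short proof of the divergence and hyperplane characterizations of sublinearly contracting rays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Murray, Qing and Zalloum characterized κ-contracting rays in CAT(0) spaces by lower divergence and slim triangles, and in CAT(0) cube complexes by well-separated hyperplanes. We give one short proof of both theorems. The main observation is that a geodesic, projected radially onto a sphere of radius $R$, has length at most $\pi R$. This turns a divergence bound directly into a statement about quadrilaterals, from which both slimness and the hyperplanes follow.

## 1. Statements and previous work

Let $X$ be a CAT(0) space and $b:[0,\infty)\to X$ a geodesic ray. Put $\|x\|=d(b(0),x)$, and let $x_b=b(\tau(x))$ be the point of $b$ nearest to $x$. Fix a nondecreasing concave function $\kappa:[0,\infty)\to[1,\infty)$ with $\kappa(t)/t\to0$.

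The ray is **κ-contracting** if, for some $c>0$ and all $x,y\in X$,
$$d(x,y)\le d(x,b)\quad\Longrightarrow\quad d(x_b,y_b)\le c\,\kappa(\|x\|).$$

Let $r>0$ and $R=r\kappa(t)<t$. An **$(r,t)$-detour** is a path from $b(t-R)$ to $b(t+R)$ outside the open ball of radius $R$ about $b(t)$. The **κ-lower divergence** $\operatorname{div}_\kappa(r)$ is the infimum of $\operatorname{length}(\beta)/\kappa(t)$ over all such $t$ and all $(r,t)$-detours $\beta$, with $\inf\emptyset=\infty$.

The ray is **κ-slim** if, for some $c>0$, it satisfies any one of the following four conditions for all $x\in X$.

- **(S1)** $d(x_b,[x,b(u)])\le c\kappa(\tau(x))$ for all $u$.
- **(S2)** $d(x_b,[x,b(u)])\le c\kappa(\max\{\tau(x),u\})$ for all $u$.
- **(S3)** $d(b(t),[b(s),x]\cup[x,b(u)])\le c\kappa(\tau(x))$ whenever $t\in[s,u]$.
- **(S4)** $d(b(t),[b(s),x]\cup[x,b(u)])\le c\kappa(u)$ whenever $t,\tau(x)\in[s,u]$.

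**Theorem A.** *The following are equivalent, and so are (S1)–(S4).*

1. *$b$ is κ-contracting.*
2. *The κ-lower divergence is superlinear: $\operatorname{div}_\kappa(r)/r\to\infty$.*
3. *The κ-lower divergence is at least quadratic: $\liminf_{r\to\infty}\operatorname{div}_\kappa(r)/r^2>0$.*
4. *$b$ is κ-slim.*

In a CAT(0) cube complex, a *facing triple* consists of three disjoint hyperplanes, none separating the other two. Two disjoint hyperplanes are *$L$-well-separated* if every family of hyperplanes meeting both, and containing no facing triple, has at most $L$ members. Consider the condition:

**(H)** For some $c>0$, the ray crosses hyperplanes $h_1,h_2,\dots$ at times $t_1<t_2<\cdots$, where $t_{i+1}-t_i\le c\kappa(t_{i+1})$ and $h_i,h_{i+1}$ are $c\kappa(t_{i+1})$-well-separated.

**Theorem B.** *In a finite-dimensional CAT(0) cube complex $X$, the ray $b$ is κ-contracting if and only if (H) holds. If $X$ is also cocompact and has a factor system, the well-separation bound in (H) can be replaced by a constant depending only on $X$.*

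### Previous work

Both theorems are due to Murray, Qing and Zalloum [MQZ]. They extend results of Charney and Sultan [ChS] for $\kappa\equiv1$, using Genevois's notion of well-separation [G1]. Petyt, Spriano and Zalloum [PSZ] (for $\kappa\equiv1$) and Vest [V] proved analogues of Theorem B with curtains in place of hyperplanes.

The simplest proof of Theorems A and B that I know is the original one. It has four main parts.

- It replaces $\kappa(\|x\|)$ by $\kappa(\|x_b\|)$ in the definition of contraction. This uses the Qing–Rafi theorem that κ-contracting rays are κ-Morse, together with their construction of $(32,0)$-quasi-geodesics [QR].
- It derives slimness from contraction by two further lemmas. Separately, it derives slimness from divergence by adjusting a triangle and building an eight-segment detour.
- It obtains (H) using three more projection lemmas, convex hulls of combinatorial balls, and a theorem of Hagen [H].
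- For the converse, it locates the points where geodesics cross the $h_i$, and then locates projections to $b$.

### What is new

The contribution is a proof that dispenses with these four parts. Let $B(p,R)$ denote the closed ball. We organize the argument around one condition.

**(Q)** There is $r>0$ such that, whenever $s\le t\le u$, every path from $b(s)$ to $b(u)$ made of at most three geodesic segments meets $B_t:=B(b(t),r\kappa(t))$.

The whole scheme is
$$(1)\Rightarrow(3)\Rightarrow(2)\Rightarrow(\mathrm Q)\Rightarrow(4)\Rightarrow(1),\qquad\qquad(\mathrm Q)\Rightarrow(\mathrm H)\Rightarrow(3).$$
No quasi-geodesics appear, and no result about Morse or contracting rays is quoted. The only inputs are Ramsey's theorem and the basic facts listed at the start of Sections 2 and 3.

The proof also gives slightly more.

- It is enough in (2) that $\operatorname{div}_\kappa(r)>3\pi r$ for a single $r$.
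- Properness and local finiteness are never used.
- Condition (H) implies contraction in any dimension.

The statement of Theorem B in [MQZ] says "locally finite", while finite dimension is a standing assumption in the section that proves it. Section 4 shows that this assumption cannot be dropped.

Several ingredients have precedents. Lemma 1 is a form of Alexandrov's lemma [BH, I.2.16]; compare [R]. Thin quadrilaterals, and the shortening of polygonal paths around a ball, are used for Morse geodesics by Druţu, Spriano and Zbinden [DSZ]. Steps 1 and 4 and the comparison of slimness conditions are streamlined versions of arguments in [BF, ChS, MQZ]. The use of Ramsey's theorem follows [CaS, H]. Step 6 adapts the divergence argument of Behrstock and Charney [BC], and Step 7 shortens an argument of Genevois presented in [MQZ].

## 2. Proof of Theorem A

We use the following facts [BH, II.2.4–2.5]. The distance to a point or to a segment is a convex function. The function $\tau$ is 1-Lipschitz and is constant on $[x,x_b]$. In particular,
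$$d(b(t),[x,x_b])\ge|t-\tau(x)|.\tag{P}$$

Concavity gives $\kappa(2t)\le2\kappa(t)$. Also, for every $a>0$ there is $A=A(a)$ such that, for all $s,t\ge0$,
$$|t-s|\le a\kappa(t)\quad\Longrightarrow\quad|t-s|<A\kappa(s).\tag{K}$$
Indeed, choose $T$ with $a\kappa(t)\le t/2$ for $t\ge T$. The hypothesis forces $t\le\max\{T,2s\}$, so any $A>a\max\{\kappa(T),2\}$ works.

**Lemma 1.** *Let $p\in X$ and $R>0$. For $d(p,x)\ge R$, let $\varphi(x)$ be the point of $[p,x]$ at distance $R$ from $p$. Then $\varphi$ is 1-Lipschitz, and it sends every geodesic segment in its domain to a path of length at most $\pi R$.*

*Proof.* Let $\theta$ be the angle at $p$ in the Euclidean comparison triangle for $p,x,y$. The CAT(0) inequality and the law of cosines give
$$d(\varphi(x),\varphi(y))\le2R\sin(\theta/2)\le\min\{d(x,y),R\theta\}.$$
Now let $z_0,\dots,z_n$ lie in order on a geodesic in the domain, and let $\theta_i$ be the comparison angle at $p$ between $z_{i-1}$ and $z_i$. It suffices to show that $\sum\theta_i\le\pi$.

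Suppose not. Lay the comparison triangles side by side around the origin of the plane, like a fan. Close the fan until its total angle is $\pi$, keeping the radial lengths $d(p,z_i)$ fixed. Its outer edge had length $d(z_0,z_n)$ and is now strictly shorter. But it now joins two points at distance $d(z_0,p)+d(p,z_n)\ge d(z_0,z_n)$, a contradiction. ∎

**Step 1: (1) ⇒ (3).** Let $\beta$ be an $(r,t)$-detour and $R=r\kappa(t)$. Radial projection does not increase length, so we may assume that $\beta$ lies on the sphere of radius $R$ about $b(t)$. Then $\kappa(\|x\|)\le2\kappa(t)$ on $\beta$.

Put $n=\lfloor r/(6c)\rfloor$. For $0\le j\le n$, let $x_j$ be the first point of $\beta$ with $\tau(x_j)=t+3cj\kappa(t)$. These points occur in order, and
$$d(x_j,b)\ge R-3cj\kappa(t)\ge R/2.$$
Consecutive projections are $3c\kappa(t)>c\kappa(\|x_j\|)$ apart, so contraction forces $d(x_j,x_{j+1})>R/2$. Hence
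$$\operatorname{div}_\kappa(r)\ge\frac r2\left\lfloor\frac r{6c}\right\rfloor.$$

The implication (3) ⇒ (2) is trivial.

**Step 2: (2) ⇒ (Q).** Choose $r$ with $\operatorname{div}_\kappa(r)>3\pi r$. Suppose that a path as in (Q) misses $B_t$. Then $t\ge t-s>r\kappa(t)$. By Lemma 1, the radial projection of the path to the sphere of radius $r\kappa(t)$ about $b(t)$ is an $(r,t)$-detour of length at most $3\pi r\kappa(t)$. This contradicts the choice of $r$.

**Step 3: (Q) ⇒ (S1) ⇒ (S3) ⇒ (S4) ⇒ (S2).** Assume (Q). Given $x$ and $u$, put $s=\tau(x)$ and $\delta=A(r)\kappa(s)$. If $|u-s|\le\delta$, then $d(x_b,[x,b(u)])\le\delta$. Otherwise, choose $t$ between $s$ and $u$ with $|t-s|=\delta$. By (K), $r\kappa(t)<\delta$. So $B_t$ misses $[x_b,x]$ by (P), and therefore meets $[x,b(u)]$ by (Q). Thus $d(x_b,[x,b(u)])\le2\delta$, which is (S1).

In (S3), the point $b(t)$ lies on $[b(s),x_b]$ or on $[x_b,b(u)]$. So (S3) follows from (S1) by convexity of the distance to $[b(s),x]$ or to $[x,b(u)]$, respectively. Monotonicity of $\kappa$ gives (S3) ⇒ (S4).

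Assume (S4), and put $\delta=c\kappa(\max\{\tau(x),u\})$. Either $d(x_b,b(u))\le2\delta$, or some $w\in[x_b,b(u)]$ is at distance $2\delta$ from $x_b$. In the second case, apply (S4) to the triangle $x,x_b,b(u)$; by (P), it gives $d(w,[x,b(u)])\le\delta$. In both cases $d(x_b,[x,b(u)])\le3\delta$, which is (S2).

**Step 4: (S2) ⇒ (1).** Let $d(x,y)\le d(x,b)$, and put $\delta=2c\kappa(\|x\|)$. Since $\tau(x),\tau(y)\le2\|x\|$, condition (S2) gives
$$d(x_b,[x,y_b])\le\delta,\qquad d(y_b,[y,x_b])\le\delta.$$
The first inequality gives $d(x,y_b)\ge d(x,b)+d(x_b,y_b)-2\delta$. The second gives $d(x,y_b)\le d(x,b)+\delta$, because $[y,x_b]$ lies in the convex ball $B(x,d(x,b))$. Hence $d(x_b,y_b)\le3\delta$.

This proves Theorem A. ∎

## 3. Proof of Theorem B

Let $X$ be a CAT(0) cube complex of dimension $v$. All distances are CAT(0) distances. We use these standard facts; see [S], [CaS, §2] and [H, §2].

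- A hyperplane $h$ is closed and convex, and its complement has two components. Its carrier $N(h)\cong h\times[-\frac12,\frac12]$ is a convex subcomplex. A geodesic not contained in $h$ meets it at most once, and changes sides if it does so at an interior point.
- Disjoint hyperplanes are at distance at least $1$. At most $v$ hyperplanes can pairwise meet. The edge-path distance between two vertices is the number of hyperplanes separating them.
- A convex subcomplex $Y$ has a 1-Lipschitz gate retraction $g_Y:X\to Y$. If $Z$ is a convex subcomplex, then so is $g_Y(Z)$, and a hyperplane meets $g_Y(Z)$ exactly when it meets both $Y$ and $Z$.

There are two immediate consequences. First, the hyperplanes meeting a geodesic contain no facing triple: among three disjoint ones, the middle one separates the other two.

Second, at least $d(x,y)-\sqrt v$ hyperplanes meet $[x,y]$. To see this, round $x$ and $y$ to nearest vertices of cubes containing them. This moves each point by at most $\sqrt v/2$, and every hyperplane separating the two vertices meets $[x,y]$.

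**Lemma 2.** *Let $M=\binom{v+2}2$. A family of hyperplanes that all meet $B(p,R)$, and that contains no facing triple, has at most $M(R+1)$ members.*

*Proof.* Sort the family into at most $R+1$ classes according to $\lfloor d(p,h)\rfloor$. Among three disjoint members, one, say $h$, separates the other two. One of those two, say $h'$, lies in a component of $X\setminus h$ not containing $p$. Then $d(p,h')\ge d(p,h)+1$.

So a class contains neither three disjoint hyperplanes nor $v+1$ that pairwise meet. Its size is therefore less than the Ramsey number $\operatorname{Ram}(3,v+1)\le M$. ∎

**Lemma 3.** *Let $h,h'$ be $L$-well-separated. If $Y\subseteq N(h)$ and $Z\subseteq N(h')$ are convex subcomplexes, then $\operatorname{diam}g_Y(Z)\le L$. Consequently,*
$$d(x,p)\le d(x,y)+L+d(q,p)\qquad\text{for all }x,p\in h,\ \ y,q\in h'.$$

*Proof.* The hyperplanes separating two vertices of $g_Y(Z)$ contain no facing triple. They meet both carriers, hence both $h$ and $h'$, so there are at most $L$ of them. Thus any two vertices of $g_Y(Z)$ are within distance $L$. By convexity of balls, so are any two points.

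For the inequality, take $Y=N(h)$ and $Z=N(h')$, and apply $g_Y$ to the sequence $x,y,q,p$. It fixes $x$ and $p$. ∎

**Step 5: (Q) ⇒ (H).** Put $m=M(r+1)$. By Lemma 2, a family with no facing triple has at most $m\kappa(t)$ members meeting $B_t$.

Let $A=A(2m+\sqrt v)$, and define $s_1=0$ and $s_{i+1}=s_i+A\kappa(s_i)$. By (K),
$$s_{i+1}-s_i>2m\kappa(s_{i+1})+\sqrt v.$$
So more than $2m\kappa(s_{i+1})$ hyperplanes meet $b[s_i,s_{i+1}]$. They contain no facing triple, so one of them, $h_i$, misses both $B_{s_i}$ and $B_{s_{i+1}}$. The ray crosses $h_i$ at a time $t_i\in(s_i,s_{i+1})$, and
$$t_{i+1}-t_i\le s_{i+2}-s_i\le2A\kappa(t_{i+1}).$$

Both $h_i$ and $h_{i+1}$ miss $B_{s_{i+1}}$. They are disjoint, since a common point would give a two-segment path from $b(t_i)$ to $b(t_{i+1})$ inside $h_i\cup h_{i+1}$, contradicting (Q).

If a hyperplane $k$ meets both, there is a path from $b(t_i)$ to $b(t_{i+1})$ made of three segments, lying in $h_i$, $k$ and $h_{i+1}$. By (Q), $k$ meets $B_{s_{i+1}}$. Hence $h_i,h_{i+1}$ are $m\kappa(t_{i+1})$-well-separated.

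**Step 6: (H) ⇒ (3).** This step does not use finite dimension. Consecutive hyperplanes are disjoint, so $t_i\to\infty$. By (K), $t_{i+1}-t_i<A\kappa(t_i)$, where now $A=A(c)$.

Let $r>\max\{2t_1,4A,4c\}$, let $\beta$ be an $(r,t)$-detour, and put $R=r\kappa(t)$. Every interval $(u,u+A\kappa(t)]$ with $t_1\le u\le t$ contains some $t_i$. Since $t-R/2>t_1$, the interval $I=[t-R/2,t]$ contains at least $r/(2A)-2$ consecutive pairs $t_i,t_{i+1}$.

For $t_i\in I$, the hyperplane $h_i$ separates the endpoints of $\beta$. Let $x_i$ be the first point of $\beta$ on it. These points occur in order, since $h_i$ separates $b(t-R)$ from $h_{i+1}$. For each consecutive pair, Lemma 3 with $p=b(t_i)$ and $q=b(t_{i+1})$ gives
$$R/2\le d(x_i,b(t_i))\le d(x_i,x_{i+1})+2c\kappa(t).$$
Summing over the pairs,
$$\operatorname{div}_\kappa(r)\ge\Big(\frac r{2A}-2\Big)\Big(\frac r2-2c\Big).$$

Together with Section 2, Steps 5 and 6 prove the equivalence in Theorem B.

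**Step 7: the uniform constant.** A factor system [BHS] is a family $\mathfrak F$ of convex subcomplexes. We need only these parts of its definition.

- Each vertex lies in finitely many members of $\mathfrak F$.
- Each side $h\times\{\pm\frac12\}$ of a carrier belongs to $\mathfrak F$, unless it is a single vertex.
- There is $\xi\ge0$ such that, for $Y,Z\in\mathfrak F$, either $g_Y(Z)\in\mathfrak F$ or $\operatorname{diam}g_Y(Z)\le\xi$.

By cocompactness, some finite set $V$ of vertices meets every orbit of vertices. Choose $D\ge\xi$ bounding the diameters of the finitely many *bounded* members of $\mathfrak F$ that meet $V$.

Let $h,h'$ be $L$-well-separated for some $L$, and let $Y,Z$ be sides of their respective carriers. By Lemma 3, $g_Y(Z)$ is bounded. After moving $h,h'$ by an automorphism, we may assume that $g_Y(Z)$ meets $V$. Then $\operatorname{diam}g_Y(Z)\le D$; this is trivial if $Y$ or $Z$ is a vertex, and follows from the choice of $D$ otherwise.

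Every hyperplane meeting $h$ and $h'$ meets $Y$ and $Z$, hence $g_Y(Z)$. By Lemma 2, $h,h'$ are $M(D+1)$-well-separated. So the hyperplanes in (H) are always uniformly well-separated. Conversely, a uniform bound implies the bound in (H), since $\kappa\ge1$.

This proves Theorem B. ∎

## 4. Finite dimension is necessary

For $n\ge1$, let $P_n=[0,1]^n\times[0,n]$. Glue the vertex $(\mathbf0,n)$ of $P_n$ to the vertex $(\mathbf0,0)$ of $P_{n+1}$. The result is a locally finite CAT(0) cube complex. Let $b$ run along the segments $\{\mathbf0\}\times[0,n]$, and let $\kappa(t)=(1+t)^{1/4}$.

For $x\in P_n$ we have $\|x\|\ge n(n-1)/2$, so $d(x,b)\le\sqrt n\le2\kappa(\|x\|)$. Since projection is 1-Lipschitz, $b$ is κ-contracting.

Suppose (H) holds. By (K), $t_{i+1}-t_i=O(\sqrt n)$ whenever $t_i\le n(n+1)/2$. So for large $n$, the ray crosses some pair $h_i,h_{i+1}$ inside $P_n$. Both meet the $n$ pairwise intersecting hyperplanes coming from the factor $[0,1]^n$. Thus $n\le c\kappa(t_{i+1})=O(\sqrt n)$, which is false for large $n$.
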